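# Topological Points of the Anisotropic Thirring Model and Their Exact Flows

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the massless U(N) Thirring model with a general matrix of current couplings. The points where a non-chiral local symmetry makes it topological correspond to the compact Hermitian symmetric spaces of complex dimension N. At each of them we compute the product of the fermion bilinear with every local operator. The coefficients are square roots of the marks of an affine Dynkin diagram. This gives the spectrum in closed form along all gauge-invariant current flows leaving these points. The formula also holds at many points of the O(N) model. There it proves, for every n, the conjectured sine law for the string tensions in the infrared theory of SU(n) adjoint QCD.

&nbsp;

Four-fermion interactions in two dimensions generate a mass at weak coupling [1], but at strong coupling they can remove the propagating degrees of freedom altogether. Nohara [2] observed that the U(N) Thirring model acquires a local symmetry at one value of its coupling and is topological there. He also found an anisotropic line that reaches a second topological point at infinite energy. For N>2 that line was treated only perturbatively.

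Much more is now known about the gauge theories involved. Gauged free fermions have zero central charge exactly when they come from a symmetric space [3,4]. Their local operators have been listed [5,6], and the operator algebra has an abstract description [7,8]. To solve the model, however, one needs the structure constants. For Grassmannians these are fusion coefficients (see [9]). Otherwise, to our knowledge, they have been found one theory at a time at low rank [7,8], with recent lattice confirmation [10]. For SU(n) adjoint fermions the calculation was carried to n=5, and the string tensions for general n were conjectured [7].

In this paper we obtain the structure constants of the fermion bilinear at every topological point of the U(N) model by one argument. The result is eq. (5). We then use it to solve the anisotropic flows and the adjoint theory at all ranks.

We begin with the Lagrangian

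$$L=\psi_L^\dagger\partial_R\psi_L+\psi_R^\dagger\partial_L\psi_R+(j_L,\,g\,j_R).\tag{1}$$

The currents take values in $\mathfrak u(N)$, the bracket is the trace form, and $g$ is a real matrix normalized so that $g=1$ is the isotropic point of [2]. Under a non-chiral local rotation the point-split currents change by $[\epsilon,j]-\partial\epsilon$. Up to a c-number,

$$\delta L=(j_L,(1-g)\partial_R\epsilon)+((1-g^T)\partial_L\epsilon,j_R)+(j_L,[g,\mathrm{ad}\,\epsilon]\,j_R).\tag{2}$$

This vanishes for all $\epsilon$ with values in a subalgebra $\mathfrak k$ if and only if

$$g=1_{\mathfrak k}\oplus g',\qquad g'\in\mathrm{End}\,\mathfrak m,\qquad \mathfrak m=\mathfrak k^\perp,\qquad [g',\mathrm{ad}\,\mathfrak k]=0.\tag{3}$$

Linearize the $\mathfrak k$ part of the interaction with a vector field. Its Gaussian weight is exactly the counterterm that makes the product of the two chiral determinants gauge invariant [11], and the currents in $\mathfrak m$ are covariant. Thus (3) is a gauge theory without Yang–Mills term, perturbed by $g'$. As in [2], we define the model by dividing out the local symmetry. The auxiliary field is a global one-form, so there is no sum over fluxes.

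Call $g=1_{\mathfrak k}$ a topological point if its central charge vanishes. By [3], this happens exactly when $\mathbb R^{2N}$ is the tangent representation $\mathfrak p$ of a compact symmetric space $X=G/K$ with no flat factor. The irreducible summands of $\mathfrak p$ are inequivalent, so the complex structure of $\mathbb C^N$ preserves each of them and $X$ is Hermitian. Conversely, each Hermitian $X$ of complex dimension $N$ gives such a point, unique up to U(N) conjugation. The two points of [2] are $\mathbb{CP}^N$ and $(\mathbb{CP}^1)^N$.

We next describe the local operators for irreducible $X$, including some real representations needed for the O(N) model. The integer modes of $\mathfrak k$ and the half-integer modes of $\mathfrak p$ form an affine algebra $\hat{\mathfrak g}=\hat{\mathfrak k}\oplus\hat{\mathfrak p}$. We call their roots even and odd, and write $\deg$ for the mode number. We treat three cases, in all of which $\hat{\mathfrak g}$ is untwisted. Its null root $\delta=\sum_i a_i\alpha_i$ defines the marks $a_i$.

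- **(H)** $X$ is Hermitian. The odd simple roots are $\alpha_0$ and a root $\alpha_*$ with $a_*=1$.
- **(E)** $G$ is simply laced and $K$ is semisimple of equal rank. There is one odd simple root $\alpha_*$, with $a_*=2$.
- **(A)** The fermions are in the adjoint representation of a simply laced algebra. The only odd simple root is $\alpha_*=\alpha_0$, with $a_*=1$.

Long roots have $(\alpha,\alpha)=2$. Let $\hat W$ be the affine Weyl group, $\hat W_K$ the subgroup generated by even reflections, and $\Delta_K^+$ the set of even positive roots. Let $\rho,\rho_K$ be the Weyl vectors, $\delta_1$ the imaginary root of degree one, and $\kappa=(\rho,\delta_1)$. Every ideal of $\hat{\mathfrak k}$ has shifted level $\kappa$, and the Casimir of $\mathfrak k$ on $\mathfrak p$ equals $\kappa$.

The chiral Neveu–Schwarz Fock space decomposes under $\hat{\mathfrak k}$ without multiplicity [5]:

$$F=\bigoplus_{w\in\mathcal A}F_w,\qquad \mathcal A=\{w\in\hat W:\ \Delta_K^+\subset w\Delta^+\}.\tag{4}$$

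Here $F_w$ has highest weight $w\rho-\rho_K$. Its highest vector $v_w$ is the Fermi sea annihilated by the modes with weights in $w\Delta^+$. For $w\in\mathcal A$, the element $ws_i$ lies in $\mathcal A$ exactly when $w\alpha_i$ is odd. We then say that $w$ and $ws_i$ are joined by an $i$-edge.

We use the standard description of a topological coset [7,8,12]. Let $P_w$ be the projector on $F_w$, $d_w$ its quantum dimension, and $m$ the fermion operator product, regarded as a morphism $F\otimes F\to F$ in the unitary category of $\hat{\mathfrak k}$-modules. The local operators are $O_w=P_w/\sqrt{d_w}$, with product $P*P'=m(P\otimes P')m^\dagger$. They commute and form an orthonormal basis of the states on a circle.

The fermion bilinear is $O=O_{s_*}$. In case (H) its adjoint is $O_{s_0}$, and the roots carry a charge $\xi$ with $\xi(\alpha_*)=1$, $\xi(\alpha_0)=-1$ and the other simple roots neutral. In the other two cases $O$ is self-adjoint. Our main result is

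$$\boxed{\;O\,O_w=\sum_i\sqrt{a_i/a_*}\;O_{ws_i}\;}\tag{5}$$

The sum runs over the $i$ with $\xi(w\alpha_i)=1$ in case (H), and over the $i$ with $w\alpha_i$ odd in cases (E) and (A).

To prove (5), we first express the coefficients through free fermions. Let $V$ be an irreducible summand of $\mathfrak p\otimes\mathbb C$. Let $c(w,u)$ be the coefficient of $O_u$ in the product of the corresponding bilinear with $O_w$. Define $\mathsf p(w,u)$ by

$$\langle v_w|\psi^{a\dagger}(1)\,P_u\,\psi^b(t)|v_w\rangle\sim\frac{\mathsf p(w,u)\,\delta^{ab}}{1-t},\qquad t\to1,\tag{6}$$

where $a,b$ run over $V$. The component $m^u:V\otimes F_w\to F_u$ satisfies $m^um^{u\dagger}=\nu\cdot1$ for some $\nu\ge0$, and the convolution product gives $c=\nu\sqrt{d_u/(d_Vd_w)}$. The pole in (6) projects the two fermions on the vacuum channel. This takes the normalized partial trace of $m^{u\dagger}m^u$ over $V$, so $\mathsf p=\nu d_u/(d_Vd_w)$. The reverse transition, made with $V^*$, has the same $c$ by adjointness. Hence

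$$c(w,u)^2=d_V\,\mathsf p(w,u)\,\mathsf p(u,w).\tag{7}$$

Let $\hat V_\gamma$ be the space of modes of $V$ with weight $-\gamma$. Define an operator $Y_\gamma$ on it by $\langle y,Y_\gamma y\rangle=\|P_u\psi(y)v_w\|^2$. Take root vectors with $f_\alpha=e_\alpha^\dagger$ and $(e_\alpha,f_\alpha)=1$. All shifted highest weights in (4) have the same length as $\rho$. So on a vector of weight $\eta-\rho_K$, the affine Casimir gives

$$2\sum_{\alpha\in\Delta_K^+}f_\alpha e_\alpha=|\rho|^2-|\eta|^2,$$

with roots counted with multiplicity. Applying this to $P_u\psi(y)v_w$ and putting $\lambda=w\rho$, we get

$$D_\gamma Y_\gamma=\sum_{\alpha\in\Delta_K^+}f_\alpha Y_{\gamma-\alpha}e_\alpha,\qquad D_\gamma=\tfrac12\left(|\rho|^2-|\lambda-\gamma|^2\right).\tag{8}$$

Only $\gamma\in w\Delta^+$ contribute. On this set $D_\gamma>0$ except at $\gamma=w\alpha_j$, where the mode turns $v_w$ into $v_{ws_j}$. By induction on the height of $w^{-1}\gamma$, all $Y_\gamma$ vanish unless $u=ws_i$ for some $i$. In that case put $\beta=w\alpha_i$. Then $Y$ is the solution with $Y_\beta=1$ supported on $\beta$ plus sums of even positive roots, and

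$$D_\gamma=\tfrac12\left(|\lambda-\beta|^2-|\lambda-\gamma|^2\right).\tag{9}$$

We now use (9) to define $Y$ for a generic real $\lambda$ of level $\kappa$, and for any positive system $\Pi$ conjugate to $\Delta_K^+$ under $\hat W_K$. For $\Pi=\Delta_K^+$, the series $Y(t)=\sum_\gamma t^{\deg\gamma}Y_\gamma$ is an operator on $V$, and (8) is its Knizhnik–Zamolodchikov equation. In terms of $Z=(1-t)Y(t)$ it reads

$$\kappa Z'=\frac{AZ}{t}-\frac{1}{2(1-t)}\sum_a[T^a,[T^a,Z]].$$

Here $T^a$ are orthonormal Hermitian generators of $\mathfrak k$, and the constant linear map $A$ depends continuously on $\lambda$. The double commutator is non-negative and vanishes only on scalars. So $Z$ stays bounded, its traceless part decays, and $Z\to C\cdot1$ as $t\to1$.

The same limit $C=C(\lambda,\beta,\Pi)$ exists for the other $\Pi$ by conjugation. It is continuous in $\lambda$ wherever the recursion has no vanishing denominator. At the physical point $\lambda=w\rho$, $\Pi=\Delta_K^+$, it equals $\mathsf p(w,ws_i)$.

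Suppose that $\beta$ is long, so that its finite part is an extremal weight of $V$. We claim that

$$C=b_V\,\Phi,\qquad \Phi(\lambda,\beta,\Pi)=\lim_{R\to\infty}R^{-\sigma}\prod_{\substack{\alpha\in\Pi,\ (\alpha,\beta)<0\\ \deg\alpha\le R}}\frac{(\lambda-\beta,\alpha)}{(\lambda,\alpha)},\tag{10}$$

where $b_V$ depends only on $V$. The exponent $\sigma$ is the one that makes the limit a finite product of ratios of Gamma functions. The factors tend to one, so bounded shifts of the cutoff do not affect $\Phi$.

The first step toward (10) compares $\Pi$ with $s_\alpha\Pi$ for a simple root $\alpha$ of $\Pi$. The device is the dynamical Weyl group operator of [13], and we derive what we need of it. Let $(e,h,f)$ be the $\mathfrak{sl}_2$ triple of $\alpha$, with Casimir $c_2$, and put $\tau=(\lambda,\alpha^\vee)$. Let $H$ be left multiplication by $h$. Let $\mathcal J=j(j+1)$ be the Casimir of the adjoint action on operators. On operators of weight zero,

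$$\mathcal JY=c_2Y+Yc_2-\tfrac12h^2Y-eYf-fYe,\qquad [\mathcal J,H]Y=2(eYf-fYe).$$

Write the recursions for $\Pi$ and $s_\alpha\Pi$ as $\mathcal L_\pm Y=0$, after dividing by $(\alpha,\alpha)/2$. Their parts involving $\alpha$ are

$$-\tfrac14(\tau+h)^2Y-fYe\qquad\text{and}\qquad-\tfrac14(\tau+h)^2Y-eYf.$$

The remaining terms agree and are $\mathfrak{sl}_2$-invariant, because the other positive root vectors span an $\mathfrak{sl}_2$-module. Therefore

$$\mathcal L_\pm=I-\tfrac12\left(\tau H\mp\tfrac12[\mathcal J,H]\right),\qquad [I,\mathcal J]=0.$$

Since $H$ is a component of a vector operator, it changes $j$ by at most one. The bracket has the factor $\tau\mp(j+1)$ for $j\to j+1$ and the factor $\tau\pm j$ for $j\to j-1$. It follows that

$$B\mathcal L_+=\mathcal L_-B,\qquad B=\prod_{k=1}^{j}\frac{\tau+k}{\tau-k}\quad\text{on spin } j.$$

For generic $\lambda$, a solution whose degrees are bounded below is unique up to scale, since a minimal weight of its support must have $D_\gamma=0$. Hence $BY^\Pi$ is a multiple of $Y^{s_\alpha\Pi}$.

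We fix the multiple by taking the trace over the $\alpha$-string through $\beta$, which $B$ preserves. Being extremal, $\beta$ is an end of this string. If $(\beta,\alpha)\ge0$, the trace of $Y^\Pi$ is 1. If $(\beta,\alpha^\vee)=-r<0$, the recursion along the string gives

$$\sum_{k=0}^{r}\ \prod_{l=1}^{k}\frac{r-l+1}{\tau+r-l}=\frac{\tau+r}{\tau}=\frac{(\lambda-\beta,\alpha)}{(\lambda,\alpha)}.$$

The same holds for $s_\alpha\Pi$ with $\alpha$ replaced by $-\alpha$. On $Y(t)$ the operator $B$ is a Laurent polynomial in $t$ that fixes the identity at $t=1$. Thus $C$ changes by the same factor as $\Phi$, and $b(\lambda,\beta)=C/\Phi$ is independent of $\Pi$.

The second step shows that $b$ is constant. By covariance, $b$ is unchanged when $\hat W_K$ acts on both arguments. It is also unchanged by $\beta\to\beta+\delta_1$. We may therefore fix $\beta$ with finite part antidominant and take $\Pi=\Delta_K^+$. The translations in $\hat W_K$ then give $b(\lambda+\kappa\omega)=b(\lambda)$ for every $\omega$ in the coroot lattice of $\mathfrak k$.

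Choose $\omega$ strictly dominant and put $\lambda_n=\lambda+n\kappa\omega$. Every $D_\gamma$ increases with $n$, except those with $\gamma-\beta$ imaginary, which are constant. For large $n$, all those occurring in the recursion are positive. Given another generic $\lambda'$, there is a fixed $k$ such that

$$D_\gamma(\lambda'_n)\ge D_\gamma(\lambda_{n-k})\qquad\text{for all }\gamma\text{ and }n.$$

The right side of (8) preserves positivity of operators, so $C(\lambda'_n)\le C(\lambda_{n-k})$ for large $n$. Meanwhile $\Phi$ is a product of factors $\Gamma(s)/\Gamma(s+\text{const})$, with $s=(\lambda,\alpha)/\kappa$ for finite positive roots $\alpha$. Hence $\Phi(\lambda_{n-k})/\Phi(\lambda'_n)\to1$, and $b(\lambda')\le b(\lambda)$. Exchanging $\lambda$ and $\lambda'$ proves (10) for generic $\lambda$. Continuity extends it to the physical points.

We now insert (10) into (7) for a long simple root $\alpha_i$. Write $\alpha=w\eta$ in $\mathsf p(w,ws_i)$ and $\alpha=ws_i\eta$ in $\mathsf p(ws_i,w)$. In both products $\eta$ is positive with $(\eta,\alpha_i)<0$, and its factor is $1-(\eta,\alpha_i)/(\rho,\eta)$. The first product contains $\eta$ when $w\eta$ is even, and the second when $ws_i\eta$ is even.

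If $(\eta,\alpha_i)=-1$, then $ws_i\eta=w\eta+w\alpha_i$ with $w\alpha_i$ odd. So *exactly one* of the two products contains $\eta$. The only other roots are $\eta=l\delta-\alpha_i$, whose factors and parities depend on neither $w$ nor $i$. The dependence on $w$ therefore cancels:

$$c(w,ws_i)^2=\text{const}\cdot\lim_{R\to\infty}R^{-\sigma'}\prod_{\substack{\eta>0,\ (\eta,\alpha_i)=-1\\ \deg\eta\le R}}\left(1+\frac1{(\rho,\eta)}\right).\tag{11}$$

Suppose $\hat{\mathfrak g}$ is simply laced. For a finite root $\eta$, let $\langle\eta\rangle\in\{1,\dots,h^\vee-1\}$ be its height modulo the Coxeter number $h^\vee$. The positive affine roots above $\eta$ contribute $\Gamma(\langle\eta\rangle/h^\vee)/\Gamma((\langle\eta\rangle+1)/h^\vee)$. The map $\eta\mapsto\eta+\alpha_i$ raises $\langle\eta\rangle$ by one and is a bijection onto the roots with pairing $+1$. Combining opposite roots, we find that (11) is, up to a factor independent of $i$, the left side of

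$$\prod_{\eta>0\ \text{finite}}\left[\frac{\Gamma(\mathrm{ht}\,\eta/h^\vee)}{\Gamma(1-\mathrm{ht}\,\eta/h^\vee)}\right]^{-(\eta,\alpha_i)}=a_i\prod_ja_j^{-a_j/h^\vee}.\tag{12}$$

This is Fateev's identity, proved in [14] for $i\ne0$. It follows for $i=0$ because the product of the left sides raised to the powers $a_i$ is one. Since $O\cdot1=O$, the coefficient is 1 for $i=*$. This proves (5) in all simply laced cases.

Two Hermitian families remain: the odd quadrics and $Sp(n)/U(n)$. In both, $\alpha_0$ and $\alpha_*$ are long, so by (11) all their edges have $c=1$. The other coefficients follow from $[O,O^\dagger]=0$.

In case (H), the map $w\mapsto w^{-1}\xi$ labels $\mathcal A$ by an integer and a point $\mu$ in the finite Weyl orbit of the minuscule coweight $\xi$. The operator $O$ moves along the $i$-edge when $\alpha_i(\mu)=1$, and the integer changes on 0-edges. The matrix elements of $[O,O^\dagger]=0$ give two rules.

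- (i) At each vertex, the sums of $c^2$ over incoming and outgoing edges agree.
- (ii) In a square made of $j$-edges and $k$-edges, equal nonzero coefficients on the $j$-edges imply equal coefficients on the $k$-edges.

For an odd quadric of type $B_r$, $r\ge3$, the edges 0 and 1 merge into a chain with labels $2,\dots,r,\dots,2$. Rule (i) gives $c^2=2$ along the chain, as required.

For $Sp(n)/U(n)$, $\mu$ is a sequence of $n$ signs. The edges $0$ and $n$ flip the first and last sign, and a $j$-edge exchanges unequal signs at $j$ and $j+1$. Put $\varepsilon_k=\alpha_k(\mu)(c^2-a_k)$, where $c$ belongs to the $k$-edge at the given vertex. Since $\sum_k a_k\alpha_k(\mu)=0$, rule (i) says $\sum_k\varepsilon_k=0$.

Assume $\varepsilon_0,\dots,\varepsilon_j$ vanish everywhere, with $j\le n-2$, and compare the two ends of a $j$-edge. By (ii), the $\varepsilon_k$ with $k\ge j+2$ agree at the two ends. Hence so does $\varepsilon_{j+1}$. But exactly one end has a $(j+1)$-edge, so $\varepsilon_{j+1}=0$ at both. Every $(j+1)$-edge meets a $j$-edge, so induction on $j$ completes the proof of (5).

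We turn to the renormalization flows. Let $X=\prod_sX_s$, with fermions $V_s$ and bilinears $O_s$, and switch on $g'$. The complexification of $\mathfrak m$ consists of the $V_s\otimes V_t^*$ for $s\ne t$, together with the complement $\mathfrak m_s$ of $\mathfrak k_s$ in each $V_s\otimes V_s^*$.

The currents in $\mathfrak m_s$ are neutral primaries of dimension one. By (4) they form the single irreducible multiplet $w=s_*s_0$, which is absent for projective spaces. By (5), the corresponding operator is $O_sO_s^\dagger-1$. All these summands of $\mathfrak m$ are inequivalent, so the general interaction allowed by (3) is the potential

$$\mathcal V=-\sum_{s,t}\zeta_{st}\left(O_sO_t^\dagger-\delta_{st}\right),\qquad \zeta_{st}=\overline{\zeta_{ts}}.\tag{13}$$

Gauging lowers the dimension of these operators from two to zero. Thus $\zeta\propto\Lambda^2g'$ is held fixed as the cutoff $\Lambda$ is removed. Their products are nonsingular, so there is no further renormalization, and the dimensionless coupling at energy $E$ is exactly $\zeta/E^2$. The operator $\mathcal V$ is bounded, so the perturbation series converges for every $\zeta$. It gives the Hamiltonian $\ell\,\mathcal V$ on a circle of length $\ell$. Deformations by topological operators are discussed in general in [7,15].

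Every one of these flows therefore becomes topological at infinite energy. Its energy densities are obtained by replacing each $O_s$ in (13) by a point $x_s$ of its spectrum. The axial symmetry rotates $x_s$, so it suffices to list the values of $|x|^2$:

| $X$ | $N$ | values of $\lvert x\rvert^2$ |
|---|---|---|
| $Gr(k,n)$ | $k(n-k)$ | $\bigl\lvert\sum_{j\in J}e^{2\pi ij/n}\bigr\rvert^2$ for $J\subset\mathbb Z_n$ of size $k$ |
| $Sp(n)/U(n)$ | $n(n+1)/2$ | $\frac12\bigl\lvert\sum_{j=1}^{n+1}\pm e^{i\pi j/(n+1)}\bigr\rvert^2$ |
| $SO(2n+4)/U(n+2)$ | $(n+1)(n+2)/2$ | the same as the preceding row |
| quadric $Q^N$, $N\ge5$ | $N$ | $2,\ 0$ |
| $E_6/(Spin(10)\times U(1))$ | 16 | $3\pm\sqrt3,\ 0$ |
| $E_7/(E_6\times U(1))$ | 27 | $8\cos^2(\pi k/18)$ for $k=1,5,7,9$ |

To derive the table, Fourier transform in the integer label. Then $O$ becomes a normal matrix on the finite orbit of $\xi$. Changing the Fourier angle only rotates its spectrum, and nonzero eigenvalues come in sets of $h^\vee$ with equal modulus.

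For $Gr(k,n)$, this matrix describes $k$ free fermions hopping in one direction around $n$ sites, which gives the first row. For the third row it acts on $n+2$ spins as

$$\sigma_0^x\sigma_1^++\sqrt2\sum_{j=1}^{n-1}\sigma_j^-\sigma_{j+1}^++\sigma_n^-\sigma_{n+1}^x.$$

Replacing the two conserved $\sigma^x$ by numbers gives the matrix of the second row. After a Jordan–Wigner transformation the operator is quadratic. Its commutator permutes $2n+2$ orthonormal fermion modes cyclically with weight $\sqrt2$ and annihilates the other two. Its eigenvalues are half the signed sums of the $n+1$ frequencies, as listed.

For the last three rows, apply $OO^\dagger$ repeatedly to the state $O$. By (5), this gives the leading $1\times1$, $2\times2$ and $3\times3$ blocks, respectively, of

$$\begin{pmatrix}2&\sqrt2&0\\ \sqrt2&4&\sqrt6\\ 0&\sqrt6&6\end{pmatrix}.$$

Their eigenvalues are the nonzero entries of the table. Each accounts for $h^\vee=N,12,18$ eigenvalues of $O$. The orbits have sizes $N+1$ or $N+2$, $27$ and $56$. The remainders are positive and smaller than $h^\vee$, so the remaining eigenvalues vanish.

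The first row agrees with the known fusion ring. Up to rescaling, the matrices in case (H) are the quantum Chevalley operators of $X$, which have been studied in [16]. What (5) adds is that they are the operator products of the Thirring model, with a definite normalization.

The line of [2] is the case $X=(\mathbb{CP}^1)^N$ with equal $\zeta_{st}$. Its energy density is $-\zeta\left(|\sum_se^{i\theta_s}|^2-N\right)$, exactly and for every $N$. For irreducible $X$, the ground states lie at the largest entry of the table when $\zeta>0$ and at the smallest when $\zeta<0$.

We now consider the O(N) model of $N$ Majorana fermions. The argument following (3) shows that its topological points correspond to all compact symmetric spaces of dimension $N$ without flat factor. For every $N\ge4$, the space $S^2\times S^{N-2}$ has $\mathfrak m\ne0$. The transition at infinite energy therefore occurs here too, contrary to the expectation in [2]. In cases (E) and (A), eq. (5) gives the fermion condensates as the eigenvalues of an explicit finite matrix.

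We diagonalize this matrix for adjoint SU(n), $n\ge3$, where $\mathcal A$ is the graph of alcoves studied in [17]. Regard $w$ as an affine permutation and set

$$\sigma_j=(-1)^{\lfloor(w(j)-1)/n\rfloor},\qquad \sigma_{j+n}=-\sigma_j.$$

This identifies $\mathcal A$ with the sign patterns having an even number of minus signs among $\sigma_1,\dots,\sigma_n$. An $i$-edge exchanges unequal signs at $i$ and $i+1$. So $O=\sum_{j=1}^{2n}X_j$, where $X_j$ moves a minus sign from $j+1$ to $j$.

The generator $U$ of the $\mathbb Z_n$ one-form symmetry is the simple current. It acts by $w\mapsto\pi_1w\pi_0^{-2}$, where $\pi_0(j)=j+1$, while $\pi_1(j)=j+1$ for $1\le j<n$ and $\pi_1(n)=2n+1$. Indeed, $\pi_1$ rotates the simple roots of $\hat{\mathfrak k}$ and $\pi_0$ fixes $\rho$ modulo $\delta$. Since $\pi_1$ preserves the signs, $U$ shifts the pattern by two sites.

Introduce Jordan–Wigner fermions $c_j$ for the minus signs. Put $\chi_j=c_j^\dagger$ and $\chi_{n+j}=(-1)^jc_j$ for $1\le j\le n$, and extend by $\chi_{j+2n}=(-1)^n\chi_j$. Then

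$$X_j=(-1)^{j+1}\chi_j\chi_{n+j+1},\qquad [O,\chi_j]=\chi_{j-1}+\chi_{j+1}.$$

The $X_j$ generate all bilinears, so $U$ acts on bilinears by $\chi_j\to\chi_{j+2}$. The Fourier mode $\eta_k$ of momentum $\pi/2-\pi k/n$ has frequency $2\sin(\pi k/n)$, and the shift multiplies it by $-e^{2\pi ik/n}$. The two zero modes $\eta_0,\eta_n$ account for the parity constraint.

The top eigenvector of $O$ is positive by the Perron–Frobenius theorem, hence neutral under $U$. Its eigenvalue is $\sum_{k=1}^{n-1}\sin(\pi k/n)=\cot(\pi/2n)$. Acting on it with the operators $\eta_0\eta_{-k}$ gives all $2^{n-1}$ vacua. They are labelled by subsets $S\subset\{1,\dots,n-1\}$, with

$$\langle O\rangle_S=\cot\frac{\pi}{2n}-2\sum_{k\in S}\sin\frac{\pi k}{n},\qquad n\text{-ality}=\sum_{k\in S}k\pmod n.\tag{14}$$

A mass term adds the potential $-MO$. Because $|\sin(a+b)|\le|\sin a|+|\sin b|$, the lowest state of $n$-ality $k$ for $M>0$ is $S=\{k\}$. Taking complements of $S$ handles $M<0$. The $k$-string tension is therefore

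$$T_k=2|M|\sin\frac{\pi k}{n}\qquad\text{for every }n.\tag{15}$$

This is the law conjectured in [7].

The Thirring interaction that is even under charge conjugation is $-\zeta(O^2-1)$. For $\zeta>0$, the same inequality applied to $S$ and its complement gives

$$T_k=4\zeta\,\theta_k\left(\cot\frac{\pi}{2n}-\theta_k\right),\qquad \theta_k=\begin{cases}\sin(\pi k/n),&n\text{ odd},\\ \min\left(\sin(\pi k/n),\,|\cos(\pi k/n)|\right),&n\text{ even}.\end{cases}\tag{16}$$

For this sign of the coupling, every nonzero $n$-ality except $n/2$ is confined. Partial confinement by this interaction was shown in [7] for $n\le5$.

We close with the limits of these results. Eq. (13) is exact in the renormalized coupling, and we make no claim about a cutoff theory with bare $g'$ of order one. Applying (15) and (16) to adjoint QCD itself requires, as in [7], that its infrared limit be the coset and that the deformation be small compared with the gauge coupling. We have not considered chiral local symmetries, nor proved (5) at the O(N) points outside cases (H), (E) and (A). Treating those points in general would require extending (10) to non-extremal weights and to twisted affine algebras.
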